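\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\quat}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
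\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Exceptional components over arbitrary fields]{Exceptional components in group algebras\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is $F$-critical if some Wedderburn component of $FG$ is a non-commutative division ring other than a totally definite quaternion algebra, and no proper quotient of $G$ has this property. B\"achle, Caicedo and Van Gelder classified these groups for abelian number fields $F$. We remove the hypothesis on the field. For every number field we list the critical groups, with closed formulas for their parameters, and more generally all finite groups with a faithful component of this kind. For arbitrary fields of characteristic zero we determine exactly which sets of groups occur as the set of critical groups. We also complete the list of exceptional $2\times2$-matrix components over imaginary quadratic fields.
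\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of integers $\OO_F$ and let $G$ be a finite group. Write $FG=\bigoplus_i M_{n_i}(D_i)$ with division algebras $D_i$, and choose an order $\OO_i$ in each $D_i$. Up to commensurability, the unit group of $\OO_FG$ is the product of its center and the groups $\SL_{n_i}(\OO_i)$. The generic constructions of large groups of units, such as those of Ritter and Sehgal \cite{RS} and Jespers and Leal \cite{JL}, use unipotent elements to reach a subgroup of finite index in each infinite factor $\SL_{n_i}(\OO_i)$. The components for which this approach breaks down are the following.

\begin{definition*}
A simple component of a group algebra is exceptional
\begin{itemize}
\item of type 1 if it is a division algebra which is neither a field nor a totally definite quaternion algebra;
\item of type 2 if it is $M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a totally definite quaternion algebra with center $\Q$.
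\end{itemize}
A finite group $G$ is $F$-critical if $FG$ has an exceptional component of type 1, but $F(G/N)$ has none for $1\neq N\unlhd G$.
\end{definition*}

So $FG$ has an exceptional component of type 1 precisely when $G$ maps onto an $F$-critical group.

For $F=\Q$, Caicedo and del R\'io \cite{CdR} found the groups which are minimal with respect to having an exceptional component of either type, and Eisele, Kiefer and Van Gelder \cite{EKVG} described the components of type 2. B\"achle, Caicedo and Van Gelder introduced the $F$-critical groups and classified them when $F$ is an abelian number field \cite[Theorem 4.12]{BCVG}. Their starting point, which is also ours, is Amitsur's description of the finite subgroups of division rings \cite{Am}. Fein and Schacher \cite{FS1,FS2} studied the related problem of embedding a finite group in a division algebra whose center is equal to a given field. Here the center only has to contain that field. More recently, Corveleyn, Janssens and Temmerman \cite{CJT1,CJT2} investigated the group algebras in which every matrix component is exceptional.

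Two features of abelian fields are used throughout \cite{BCVG}. Such a field is totally real or totally imaginary, and the local indices of a component depend only on the underlying rational prime. Both fail for general number fields. Moreover, for the largest family of groups, $C_p\rtimes C_n$, the criterion of \cite{BCVG} is a test: one computes a local index for the group and for a range of its quotients.

In this paper we first classify the $F$-critical groups for every number field $F$, cf.\ Theorem~\ref{main}. The test is replaced by a formula. Given an odd prime $p$ and a divisor $d>2$ of $p-1$, there is at most one $F$-critical group $C_p\rtimes C_{dk}$ with an action of order $d$. It is given by
\[
k=\prod_{q\mid d}q^{\,\min_{\PP}v_q(N\PP-1)},
\]
where $\PP$ runs through the primes of $F(\zeta_p)$ over $p$ whose ramification index over $F$ is divisible by the $q$-part of $d$. It exists if and only if there is such a $\PP$ for each prime $q\mid d$. The remaining critical groups depend on the signature of $F$. If $F$ has both real and complex places, they include $\SL(2,5)$, the binary octahedral group and all generalized quaternion $2$-groups. Apart from $Q_8$, none of these is critical over an abelian field. We deduce this classification from a stronger result, which lists all groups having a faithful exceptional component of type 1, minimal or not, cf.\ Theorem~\ref{relative}.

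Afterwards we let $F$ be any field of characteristic zero. (In positive characteristic the finite subgroups of division rings are cyclic, so there is nothing to classify.) Local invariants are no longer available, but the critical groups are still described by one numerical function and one further parameter. We find all the relations which these satisfy, and thereby all the sets of groups which occur as the set of critical groups of a field, cf.\ Theorem~\ref{allfields}. The fields needed to show that there are no further relations are function fields of Weil transfers of generalized Severi--Brauer varieties. Karpenko and Reichstein \cite{KR} used such varieties in the representation theory of finite groups for a different purpose. We control them by a theorem of Merkurjev and Tignol \cite{MT}.

Components of type 2 need only a short supplement to \cite{BCVG}, given in Section~\ref{type2}. Combined with Theorem~\ref{main}, it tells us for every number field $F\neq\Q$ which group algebras $FG$ have no exceptional component at all, cf.\ Corollary~\ref{both}. For $F=\Q$ this is the theorem of Caicedo and del R\'io.

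\section{Preliminaries}

All groups are finite and all fields have characteristic zero. We write $\N$ for the set of positive integers, $v_q$ for the $q$-adic valuation, $o_m(x)$ for the multiplicative order of $x$ modulo $m$, $\zeta_m$ for a primitive $m$-th root of unity and $\Q(\zeta_m)^+$ for $\Q(\zeta_m+\zeta_m^{-1})$. The letters $p,q,r,\ell$ denote primes, and $p$ is always odd. If $x>1$ and $x\equiv1\bmod q$, then $(x^j-1)/(x-1)\equiv j\bmod q$. Hence
\begin{equation}\label{val}
v_q(x^j-1)\geq v_q(x-1),\quad\text{with equality if and only if } q\nmid j.
\end{equation}

We put $\HH(K)=\quat{-1,-1}{K}$. For $\ell\equiv2,3\bmod4$ let $\HH_\ell$ be the rational quaternion algebra ramified exactly at $\ell$ and $\infty$. Thus $\HH_2=\HH(\Q)$, and $\HH_\ell=\quat{-1,-\ell}{\Q}$ for odd $\ell$. The center of a totally definite quaternion algebra is by definition a totally real number field.

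The \emph{binary polyhedral groups} are the groups $Q_{4m}=\GEN{a,b\mid a^{2m}=1,\ b^2=a^m,\ bab^{-1}=a^{-1}}$ with $m\geq2$, the binary octahedral group $\OO^*$, $\SL(2,3)$ and $\SL(2,5)$. They are the non-abelian finite subgroups of $\HH(\R)^\times$, and also those of $\SL_2(\C)$.

For $t\geq1$, $1<d\mid p-1$ and $p\nmid k$ let
\[
G(p^t,d,k)=C_{p^t}\rtimes_kC_{dk}=\GEN a\rtimes\GEN b,
\]
where $b$ acts by an automorphism of order $d$. The isomorphism type does not depend on the choice of this automorphism. The commutator subgroup is $\GEN a$ and the center is $\GEN{b^d}$, of order $k$. We have $G(p^t,2,2)=Q_{4p^t}$, and no other $G(p^t,d,k)$ is binary polyhedral. If $\gcd(m,pdk)=1$, then $C_m\times G(p^t,d,k)=G(p^t,d,mk)$. The group $G(p,d,k)$ is both a subgroup and a quotient of $G(p^t,d,k)$. A normal subgroup of $G(p,d,k)$ not containing $a$ centralizes $a$, and so lies in $\GEN{b^d}$. Therefore
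\begin{equation}\label{quot}
\text{the non-abelian quotients of $G(p,d,k)$ are the groups $G(p,d,h)$ with $h\mid k$.}
\end{equation}
We call a group \emph{standard} if it has the form
\begin{equation}\label{std}
C_m\times G(p_1^{t_1},d_1,k_1)\times\dots\times G(p_s^{t_s},d_s,k_s),\qquad m\geq1,\ s\geq0,
\end{equation}
with factors of pairwise coprime orders. From Amitsur's theorem we only need the shape of the groups.

\begin{theorem}[{\cite{Am}, \cite[Theorems 2.1.4 and 2.1.5]{SW}}]\label{amitsur}
A finite subgroup of a division ring is binary polyhedral, or standard, or of the form $T\times M$ with $T\in\{Q_8,\SL(2,3)\}$ and $M$ standard of order prime to $|T|$.
\end{theorem}

We use the following facts on central simple algebras, see \cite{GS,Re,Se}. Brauer groups are written additively.
\begin{enumerate}[label=(B\arabic*)]
\item The exponent divides the index, and the two have the same prime divisors. Classes generating the same subgroup have the same index. The index is multiplicative on algebras of coprime degrees. A field extension of degree prime to $q$ does not change the $q$-part of the index.
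\item Over a number field a class is determined by its local invariants, and both its index and its exponent equal the least common multiple of the local indices. Restriction multiplies an invariant by the local degree, and $\inv_v(\cor c)=\sum_{v'\mid v}\inv_{v'}(c)$.
\item The class of a cyclic algebra $(L/K,\sigma,x)$ is the symbol $(\chi,x)$, where $\chi\colon\Gal(L/K)\to\Q/\Z$ sends $\sigma$ to $1/[L:K]$. Symbols are bilinear and compatible with restriction, and we keep the name $\chi$ for the restrictions of $\chi$. For a finite extension $K'/K$ and $y\in K'^\times$ we have $\cor_{K'/K}(\chi,y)=(\chi,N_{K'/K}y)$. Restriction followed by corestriction is multiplication by $[K':K]$.
\end{enumerate}

The next lemma is well known; compare Janusz \cite{Ja}.

\begin{lemma}\label{tame}
Let $L/K$ be a tamely ramified cyclic extension of non-archimedean local fields, with ramification index $e$, and let $\overline K$ be the residue field of $K$. If $x$ is a unit of $K$, then the index of $(L/K,\sigma,x)$ is the order of $x$ in $\overline K^\times/\overline K^{\times e}$, which is a cyclic group of order $e$.
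\end{lemma}
\begin{proof}
The index is the order of $x$ modulo norms. By local reciprocity, the units of $K$ modulo norms form a group isomorphic to the inertia group. Its order $e$ is prime to the residue characteristic, so it is the quotient of order $e$ of the cyclic group $\overline K^\times$.
\end{proof}

For a central simple algebra $A$ let $\SB(j,A)$ be the variety of right ideals of dimension $j\deg A$. The Weil transfer from $K'$ to $K$ is denoted by $R_{K'/K}$.

\begin{theorem}[{Merkurjev and Tignol \cite{MT}}]\label{kernel}
For $1\le i\le n$ let $A_i$ be a central simple algebra over a finite extension $K_i$ of $K$, and let $0<j_i<\deg A_i$. Let $X=\prod_iR_{K_i/K}\SB(j_i,A_i)$. Then the kernel of $\Br(K)\to\Br(K(X))$ is generated by the classes $\cor_{K_i/K}(j_i[A_i])$.
\end{theorem}

This is a special case of their description of the Brauer kernel of a projective homogeneous variety. Over an algebraic closure $X$ is a product of Grassmannians, whose Pl\"ucker bundles form a Galois stable basis of the Picard group. The classes in the theorem are the obstructions to descending the orbit sums of this basis.

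To each group $G$ having one of the shapes in Theorem~\ref{amitsur} we attach a simple algebra $\Delta_G$, which is spanned over $\Q$ by a copy of $G$ and whose center $Z_G$ lies in $\Q(\zeta_{|G|})$. Let $L(p^t,d)$ be the subfield of $\Q(\zeta_{p^t})$ with $[\Q(\zeta_{p^t}):L(p^t,d)]=d$.
\begin{itemize}
\item For $G=C_m$ let $\Delta_G=\Q(\zeta_m)$.
\item For $G=G(p^t,d,k)$ let $Z_G=L(p^t,d)(\zeta_k)$ and $\Delta_G=(\Q(\zeta_{p^tk})/Z_G,\sigma,\zeta_k)$, where $\sigma$ acts on $\zeta_{p^t}$ as $b$ acts on $a$. It has degree $d$, and its class is $(\chi,\zeta_k)$ for a faithful character $\chi$ of $\Gal(\Q(\zeta_{p^t})/\Q)$. In particular its exponent divides $k$.
\item For $G=Q_{4m}$ let $\Delta_G=(\Q(\zeta_{2m})/\Q(\zeta_{2m})^+,\sigma,-1)$, where $\sigma$ is complex conjugation.
\item For $\SL(2,3)$, $\OO^*$ and $\SL(2,5)$ take $\HH(\Q)$, $\HH(\Q(\sqrt2))$ and $\HH(\Q(\sqrt5))$, respectively.
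\item For a direct product of groups of coprime orders take the tensor product over $\Q$. It is simple because the centers are linearly disjoint.
\end{itemize}
For a field $F$ we put
\[
\Delta_G(F)=FZ_G\otimes_{Z_G}\Delta_G .
\]

A component of $FG$ is \emph{faithful} if $G$ maps injectively into it. We say that $G$ is \emph{$F$-embeddable} if $FG$ has a faithful component which is a division algebra. Equivalently, $G$ is a subgroup of a division ring whose center contains $F$. So this property passes to subgroups of $G$ and to subfields of $F$. We say that $G$ is \emph{$F$-exceptional} if $FG$ has a faithful exceptional component of type 1. Every component of $FG$ is a faithful component for a quotient of $G$. Hence the $F$-critical groups are the $F$-exceptional groups without proper $F$-exceptional quotients.

The following lemma rests on an observation of Amitsur; see also \cite[Lemma 2.3]{CdR} and \cite[Proposition 4.5]{BCVG}.

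\begin{lemma}\label{delta}
Let $F$ be a field and let $G$ have one of the shapes in Theorem~\ref{amitsur}.
\begin{enumerate}
\item The algebra $F\otimes_\Q\Delta_G$ has $[F\cap Z_G:\Q]$ simple factors. Each has center $FZ_G$ and generates the same subgroup of $\Br(FZ_G)$ as $\Delta_G(F)$.
\item $G$ is $F$-embeddable if and only if $\Delta_G(F)$ is a division algebra. In this case the factors in (1) are the faithful division components of $FG$.
\item A non-abelian $F$-embeddable group $G$ fails to be $F$-exceptional if and only if $F$ is a totally real number field and $G$ is binary polyhedral.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The factors arise by extension of scalars from conjugates of $\Delta_G$ under $\Gal(Z_G/\Q)$. So it suffices to see that the subgroup generated by $[\Delta_G]$ is Galois stable. Cyclotomic fields are abelian, so an automorphism fixes $\chi$ and sends $(\chi,\zeta_k)$ to a multiple $(\chi,\zeta_k^j)$. The classes attached to binary polyhedral groups are fixed. For a direct product, the classes of the factors have coprime orders, and so together they generate the same subgroup as their sum.

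(2) Every embedding of $G$ in a division ring $D$ extends to a homomorphism $\Delta_G\to D$. For $C_m$, $G(p^t,d,k)$ and $Q_{4m}$ this holds because an element of order $n$ of $D$ generates a field $\Q(\zeta_n)$, so that the defining relations of $\Delta_G$ hold in $D$. For the other three binary polyhedral groups, $\Delta_G$ is the only non-commutative division component of $\Q G$. For a direct product, the images of the factors commute. Thus every faithful division component of $FG$ is a factor of $F\otimes_\Q\Delta_G$. Conversely, every such factor is a faithful component of $FG$. Now apply (1) and (B1).

(3) If a faithful component is totally definite, then $F$ lies in its center and $G$ embeds in $\HH(\R)^\times$. Conversely, $\Delta_G$ is totally definite if $G$ is binary polyhedral.
\end{proof}

\section{Group algebras with exceptional components of type 2}\label{type2}

The center of a component of $FG$ contains $F$, so type 2 only occurs if $F$ is $\Q$ or imaginary quadratic. The table in \cite[Theorem 3.1]{BCVG} is stated for all number fields, but its rows only involve $\Q$ and $\Q(\sqrt{-n})$ with $n\leq3$. The other imaginary quadratic fields occur as well. The missing rows are as follows, where $D_{2m}$ is dihedral of order $2m$.

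\begin{proposition}
Let $F=\Q(\sqrt{-n})$ with $n>3$ squarefree. Then $FG$ has a faithful exceptional component of type 2, necessarily $M_2(F)$, if and only if one of the following holds:
\begin{enumerate}
\item $G$ is $S_3$, $D_8$ or $D_{12}$;
\item $G$ is $Q_8$ or $\SL(2,3)$, and $n\not\equiv7\bmod8$;
\item $G=Q_{12}$ and $n\not\equiv2\bmod3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G\leq\GL_2(F)$ be non-abelian and $g\in G$. The only roots of unity in $F$ are $\pm1$, so $\det g=\pm1$. If $\det g=1$, the trace of $g$ is real, hence rational, and $g$ has order $1,2,3,4$ or $6$. If $\det g=-1$, the trace is a purely imaginary integer of $F$ of absolute value at most $2$. It is therefore $0$, and $g$ is an involution.

If $G\not\leq\SL_2(F)$, these involutions invert $G\cap\SL_2(F)$. This subgroup is then abelian, hence cyclic, and $G$ is as in (1). These three groups have $M_2(\Q)$ as a faithful component over $\Q$. If $G\leq\SL_2(F)$, then $G$ is $Q_8$, $\SL(2,3)$ or $Q_{12}$. Each has exactly one faithful rational-valued character of degree $2$. Its component is $F\otimes\HH_2$ for the first two groups and $F\otimes\HH_3$ for the third. Finally, $F\otimes\HH_\ell\cong M_2(F)$ if and only if $\ell$ does not split in $F$.
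\end{proof}

Below, $M_{16}$ is the modular group of order $16$ and $\circ$ denotes the central product.

\begin{proposition}\label{min2}
Let $F$ be an imaginary quadratic field. If $FG$ has an exceptional component of type 2, then $G$ maps onto one of
\[
S_3,\ D_8,\ Q_8,\ \SL(2,3)\qquad\text{or, only for $F=\Q(\sqrt{-1})$,}\qquad M_{16},\ Q_8\circ C_4,\ \SL(2,3)\circ C_4 .
\]
Conversely, each of these groups has an exceptional component of type 1 or 2 over $F$.
\end{proposition}
\begin{proof}
We may assume that $G$ is an absolutely irreducible subgroup of $\GL_2(F)$. Its center $Z$ consists of roots of unity of $F$, and $G/Z$ is a non-cyclic subgroup of $\PGL_2(F)$. For $g\in G$ the number $\operatorname{tr}(g)^2/\det g$ is real, hence rational. So the elements of $G/Z$ have order $1,2,3,4$ or $6$, and $G/Z$ is $C_2^2$, $A_4$, $S_3$, $D_8$, $D_{12}$ or $S_4$. In the last four cases $G$ maps onto $S_3$ or $D_8$.

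In the first two cases the Sylow $2$-subgroup $S$ of $G$ is normal. It is non-abelian, because a finite abelian subgroup of $\GL_2(\C)$ has cyclic image in $\PGL_2(\C)$. Its center is $S\cap Z$, which has index $4$ and is cyclic of order $2$ or $4$. The order $4$ requires $F=\Q(\sqrt{-1})$. Thus $S$ is $D_8$, $Q_8$, $M_{16}$ or $Q_8\circ C_4$. The quotient of $G$ by the $3$-part of $Z$ is $S$ in the first case and $S\rtimes C_3$ in the second. In the second case $S$ has an automorphism of order $3$, so $S$ is $Q_8$ or $Q_8\circ C_4$, and the quotient is $\SL(2,3)$ or $\SL(2,3)\circ C_4$.

For the converse, $Q_8$ and $\SL(2,3)$ have the component $\HH(F)$, which is exceptional whether or not it is split. The other groups have the component $M_2(F)$.
\end{proof}

\section{Exceptional components of type 1 over number fields}\label{type1}

In this section $F$ is a number field, except in Lemma~\ref{reduction}. Let $\Omega(F)$ be the set of primes $\ell$ such that $[F_\pp:\Q_\ell]$ is odd for at least one prime $\pp$ of $F$ over $\ell$. For $q\mid d\mid p-1$ let
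\[
S_F(p,d,q)=\{\PP\text{ prime of $F(\zeta_p)$ over $p$} : v_q(e(\PP/F))\geq v_q(d)\},
\]
where $e(\PP/F)$ is the ramification index over $F$. We write $N\PP$ for the absolute norm of $\PP$. For $n$ prime to $p$ we put
\[
N_n\PP=(N\PP)^{o_n(N\PP)} .
\]
This is the norm of every prime of $F(\zeta_{pn})$ over $\PP$.

We start with the local indices, one prime divisor of the degree at a time.

\begin{lemma}\label{local}
Let $G=G(p^t,d,k)$, let $E$ be a number field containing $\zeta_k$ and let $q\mid d$. Then $\Delta_G(E)$ is split at all finite primes not over $p$. It has a local index divisible by $q^{v_q(d)}$ at some prime over $p$ if and only if $v_q(N\PP-1)=v_q(k)$ for some $\PP\in S_E(p,d,q)$.
\end{lemma}
\begin{proof}
Let $K=EZ_G$ and $L=E(\zeta_{p^t})$. Then $\Delta_G(E)$ is Brauer equivalent to a cyclic algebra $(L/K,\sigma',\zeta_k)$. The extension $L/K$ is unramified at the finite primes not over $p$, which gives the first claim.

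Let $\QQ$ be a prime of $L$ over $p$, and let $\pp$ and $\PP$ be the primes of $K$ and $E(\zeta_p)$ below it. The group $\Gal(L/E)$ is cyclic, and $\Gal(L/K)$ consists of its elements of order dividing $d$. Also $[L:E(\zeta_p)]$ is a power of $p$. Hence
\[
e:=e(\QQ/K)=\gcd(d,e(\QQ/E))=\gcd(d,e(\PP/E)).
\]
By Lemma~\ref{tame}, the local index at $\pp$ is divisible by $q^{v_q(d)}$ if and only if $v_q(e)=v_q(d)$ and $\zeta_k$ is not a $q$-th power modulo $\pp$. The first condition says that $\PP\in S_E(p,d,q)$. Since $\zeta_k$ has order $k$ modulo $\pp$ and $q\mid N\pp-1$, the second says that $v_q(N\pp-1)=v_q(k)$.

Suppose that the first condition holds. The residue degree of $\QQ$ over $\pp$ divides $d/e$, and that of $\QQ$ over $\PP$ is a power of $p$. Both are prime to $q$, so \eqref{val} gives
\[
v_q(N\pp-1)=v_q(N\QQ-1)=v_q(N\PP-1).
\]
As $\QQ$ varies, all $\pp$ and all $\PP$ over $p$ occur.
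\end{proof}

\begin{lemma}\label{binary}\leavevmode
\begin{enumerate}
\item $\Delta_{Q_{4m}}$ is split at all finite primes, unless $m=2$ or $m$ is a power of a prime $p\equiv3\bmod4$.
\item If $G=Q_{4\ell}$ with $\ell\equiv2,3\bmod4$, then $[Z_G:\Q]$ is odd and $\Delta_G=Z_G\otimes\HH_\ell$.
\item $\Delta_{\SL(2,3)}\cong\Delta_{Q_8}$, $\Delta_{\OO^*}\cong\Delta_{Q_{16}}$ and $\Delta_{\SL(2,5)}\cong\Delta_{Q_{20}}$.
\item Some $\PP\in S_F(p,2,2)$ has $N\PP\equiv3\bmod4$ if and only if $p\equiv3\bmod4$ and $p\in\Omega(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $m$ is not a prime power, then $\Q(\zeta_{2m})/\Q(\zeta_{2m})^+$ is unramified at all finite primes \cite[Proposition 2.15]{Wa}. If $m\geq4$ is a power of $2$, then the algebra is $\HH(\Q(\zeta_{2m})^+)$. Its center contains $\sqrt2$ and so has even local degree at $2$. If $m=p^t$ with $p\equiv1\bmod4$, apply Lemma~\ref{local} with $E=\Q$.

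(2) This is clear for $\ell=2$. For $\ell\equiv3\bmod4$ we have $[Z_G:\Q]=(\ell-1)/2$ and $\Q(\zeta_\ell)=Z_G(\sqrt{-\ell})$.

(3) In each pair the centers and the ramified places agree. For the last pair note that $2$ is inert in $\Q(\sqrt5)$.

(4) Let $G=Q_{4p}$. By Lemma~\ref{local}, such a $\PP$ exists if and only if $\Delta_G(F)$ is ramified at a prime over $p$. By (1) this requires $p\equiv3\bmod4$. In that case $\Delta_G(F)=FZ_G\otimes\HH_p$ and $FZ_G/F$ is Galois of odd degree. So there is ramification over $p$ if and only if $p\in\Omega(F)$.
\end{proof}

Now we consider the standard groups. For $G$ as in \eqref{std} put $w=m\prod_ip_i^{t_i}k_i$ and $w_i=w/p_i^{t_i}$. The relevant condition on $G$ is the following:
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{for every $i$ and every prime $q\mid d_i$ there is a $\PP\in S_F(p_i,d_i,q)$}\\
\text{such that $v_q(N_{w_i}\PP-1)=v_q(k_i)$.}
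\end{gathered}
\end{equation}
The prime $\PP$ may depend on $q$. For cyclic groups the condition is empty.

\begin{proposition}\label{standard}
A standard group $G$ is $F$-embeddable if and only if it satisfies \eqref{star}, or $G=G(p^t,2,2)$ and $F$ has a real place.
\end{proposition}
\begin{proof}
Let $G_i=G(p_i^{t_i},d_i,k_i)$, $K=FZ_G$ and $E_i=F(\zeta_{w_i})$. Then $\Delta_G(F)$ is the tensor product over $K$ of the algebras $\Delta_{G_i}(K)$, whose degrees $d_i$ are pairwise coprime. The field $E_iZ_{G_i}$ arises from $K$ by adjoining the roots of unity of order $p_j^{t_j}$ for $j\neq i$. Its degree over $K$ thus divides $\prod_{j\neq i}d_j$. By (B1) and Lemma~\ref{delta}, $G$ is $F$-embeddable if and only if $\Delta_{G_i}(E_i)$ has index $d_i$ for every $i$.

Adjoining $\zeta_{w_i}$ is unramified over $p_i$. So $S_{E_i}(p_i,d_i,q)$ consists of the primes lying over some $\PP\in S_F(p_i,d_i,q)$, and these have norm $N_{w_i}\PP$. By Lemma~\ref{local}, condition \eqref{star} therefore says that, for every $i$, the local indices of $\Delta_{G_i}(E_i)$ at the finite primes have least common multiple $d_i$. In particular \eqref{star} is sufficient.

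Suppose that $G$ is $F$-embeddable and that \eqref{star} fails for some $i$. Then $\Delta_{G_i}(E_i)$ is ramified at a real place, so $E_i$ has a real place and $w_i\leq2$. The index $d_i$ equals the exponent, so $d_i\mid k_i\mid w_i$. Hence $d_i=k_i=w_i=2$, which forces $G=G(p_i^{t_i},2,2)$. Conversely, if $G$ is this group and $F$ has a real place, then $FZ_G$ has a real place and $\Delta_G(F)$ is ramified there.
\end{proof}

This leads to a version of Amitsur's theorem relative to $F$.

\begin{theorem}\label{relative}
Let $F$ be a number field. A non-abelian group $G$ is $F$-embeddable if and only if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $G$ is binary polyhedral and $F$ has a real place;
\item $G$ is standard and satisfies \eqref{star};
\item $2\in\Omega(F)$ and $G=T\times M$, where $T\in\{Q_8,\SL(2,3)\}$, the group $M$ is standard (possibly trivial) of order prime to $|T|$ and satisfies \eqref{star}, and $o_{|M|}(2)$ is odd.
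\end{enumerate}
In this case the faithful division components of $FG$ are the simple factors of $F\otimes_\Q\Delta_G$. They are exceptional of type 1, unless $F$ is totally real and $G$ is binary polyhedral.
\end{theorem}
\begin{proof}
We go through Theorem~\ref{amitsur}. Standard groups are covered by Proposition~\ref{standard}. Let $G$ be binary polyhedral. If $F$ has a real place, then $\Delta_G(F)$ is ramified at a real place and is a division algebra. If $F$ is totally imaginary and $G$ is $F$-embeddable, then $\Delta_G$ is ramified at a finite prime. By Lemma~\ref{binary}, $G$ is then standard, $Q_8$ or $\SL(2,3)$.

It remains to consider $G=T\times M$, where $M\neq1$ or $F$ is totally imaginary. Let $K=FZ_M$ and let $w$ be the number attached to $M$. Then $\Delta_G(F)=\HH(K)\otimes_K\Delta_M(F)$, and both $\deg\Delta_M$ and $[F(\zeta_w):K]$ are odd. So $G$ is $F$-embeddable if and only if $M$ satisfies \eqref{star} and $\HH(F(\zeta_w))$ is a division algebra. As $F(\zeta_w)$ is totally imaginary, the latter means that some compositum $F_\pp\Q_2(\zeta_w)$ with $\pp\mid2$ has odd degree over $\Q_2$. The extension $\Q_2(\zeta_w)/\Q_2$ is Galois of degree $o_w(2)$, so this happens if and only if $2\in\Omega(F)$ and $o_w(2)$ is odd. Under \eqref{star}, every prime divisor of $d_i$ divides $k_i$. Then the odd numbers $w$ and $|M|$ have the same prime divisors, and $o_w(2)$ and $o_{|M|}(2)$ have the same parity.

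The last two assertions follow from Lemma~\ref{delta}.
\end{proof}

We turn to the critical groups. The first reduction follows the one made in \cite{BCVG} and works over every field. Let
\[
\mathcal B=\{Q_{2^n}:n\geq3\}\cup\{Q_{4p}:p\text{ an odd prime}\}\cup\{\SL(2,3),\OO^*,\SL(2,5)\}.
\]

\begin{lemma}\label{reduction}
Let $F$ be any field of characteristic zero.
\begin{enumerate}
\item An $F$-critical group is binary polyhedral, or a group $G(p,d,k)$, or a group $T\times C_m$ with $T\in\{Q_8,\SL(2,3)\}$ and $m>1$ prime to $|T|$.
\item Suppose that $F$ is not a totally real number field. Then the groups $T\times C_m$ in (1) are not $F$-critical. If $G(p,d,k)$ is $F$-critical, then $k$ and $d$ have the same prime divisors. A binary polyhedral group is $F$-critical if and only if it is $F$-embeddable and lies in $\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $G$ be $F$-critical and not binary polyhedral. It is a direct product as in Theorem~\ref{amitsur}. A non-abelian factor of odd order is a subgroup, so it is $F$-exceptional by Lemma~\ref{delta}(3). It is also a quotient, so it equals $G$. At most one factor has even order. Hence $G=T\times C_m$, or $G=G(p^t,d,k)$ with $(d,k)\neq(2,2)$. In the second case $G(p,d,k)$ is a subgroup and a quotient of $G$ and is not binary polyhedral, so $t=1$.

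(2) Now every non-abelian subgroup of an $F$-embeddable group is $F$-exceptional. So no proper non-abelian subgroup of an $F$-critical group is isomorphic to one of its quotients. This excludes $T\times C_m$, and it excludes $G(p,d,k)$ if some prime divides $k$ but not $d$. On the other hand, if $G(p,d,k)$ is $F$-embeddable, then every prime divisor of $d$ divides the exponent of its algebra, and hence divides $k$.

If $m/m'$ is an odd integer, then $Q_{4m'}$ is a subgroup and a quotient of $Q_{4m}$. This excludes the binary polyhedral groups outside $\mathcal B$. Finally, a proper non-abelian quotient of a group in $\mathcal B$ is dihedral, $A_4$, $S_4$ or $A_5$. It has more than one involution and so does not embed in a division ring.
\end{proof}

For $1<d\mid p-1$ we define
\begin{equation}\label{kF}
k_F(p,d)=\prod_{q\mid d}q^{\min\{v_q(N\PP-1)\,:\,\PP\in S_F(p,d,q)\}},\qquad
k^+_F(p)=2^{\min\{v_2(N_4\PP-1)\,:\,\PP\in S_F(p,2,2)\}} .
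\end{equation}
The value is $\infty$ if one of the sets involved is empty. Although \eqref{star} is not inherited by divisors or by multiples of $k$, it has a least solution with respect to divisibility.

\begin{lemma}\label{least}\leavevmode
\begin{enumerate}
\item If $G(p,d,k)$ satisfies \eqref{star}, then $k_F(p,d)$ is finite and divides $k$. If $k_F(p,d)$ is finite, then $G(p,d,k_F(p,d))$ satisfies \eqref{star}.
\item If $4\mid k$ and $G(p,2,k)$ satisfies \eqref{star}, then $k_F^+(p)$ is finite and divides $k$. If $k_F^+(p)$ is finite, then it is divisible by $4$ and $G(p,2,k_F^+(p))$ satisfies \eqref{star}.
\item For odd $m$, the group $G(p,2,2m)$ satisfies \eqref{star} if and only if $p\equiv3\bmod4$, $p\in\Omega(F)$ and $o_m(p)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
For $G(p,d,k)$, condition \eqref{star} asks, for each $q\mid d$, for a prime $\PP\in S_F(p,d,q)$ with $v_q(N_k\PP-1)=v_q(k)$.

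(1) The first claim holds because $N\PP-1$ divides $N_k\PP-1$. For the second, let $k=k_F(p,d)$, fix $q\mid d$ and choose $\PP$ attaining the minimum for $q$. Then $N\PP\equiv1\bmod q^{v_q(k)}$. Any other prime $r\mid k$ divides $p-1$, so the order of $N\PP$ modulo $r^{v_r(k)}$ is a power of $r$. Thus $q\nmid o_k(N\PP)$, and \eqref{val} gives $v_q(N_k\PP-1)=v_q(N\PP-1)=v_q(k)$.

(2) If $4\mid k$, then $4\mid N_4\PP-1\mid N_k\PP-1$. If $k=k_F^+(p)$ and $\PP$ attains the minimum, then $N_k\PP=N_4\PP$.

(3) We have $v_2(N_{2m}\PP-1)=1$ if and only if $N\PP\equiv3\bmod4$ and $o_m(N\PP)$ is odd. If $N\PP\equiv3\bmod4$, then $N\PP$ is an odd power of $p$, so $o_m(N\PP)$ and $o_m(p)$ have the same parity. Now use Lemma~\ref{binary}(4).
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a number field, and let $k_F$ and $k_F^+$ be as in \eqref{kF}. A group $G$ is $F$-critical if and only if one of the following holds, where $p$ and $q$ are different odd primes:
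\begin{enumerate}[label=(\alph*)]
\item $G=C_p\rtimes_kC_{dk}$ with $2<d\mid p-1$ and $k=k_F(p,d)<\infty$;
\item $F$ is totally imaginary and
 \begin{enumerate}[label=(\roman*)]
 \item $G=C_p\rtimes_kC_{2k}$ with $k=k_F(p,2)<\infty$, or
 \item $G\in\{Q_8,\SL(2,3)\}$ and $2\in\Omega(F)$;
 \end{enumerate}
\item $F$ has both real and complex places, and $G$ is $Q_{2^n}$ with $n\geq3$, $Q_{4p}$, $\SL(2,3)$, $\OO^*$ or $\SL(2,5)$;
\item $F$ is totally real and
 \begin{enumerate}[label=(\roman*)]
 \item $G=C_p\rtimes_kC_{2k}$ with $k=k_F^+(p)<\infty$, or
 \item $G=Q_{4p}\times C_q$ with $p\equiv3\bmod4$, $p\in\Omega(F)$ and $o_q(p)$ odd, or
 \item $G\in\{Q_8\times C_q,\SL(2,3)\times C_q\}$ with $2\in\Omega(F)$ and $o_q(2)$ odd.
 \end{enumerate}
\end{enumerate}
In each case $FG$ has exactly $[F\cap Z_G:\Q]$ exceptional components of type 1, namely the simple factors of $F\otimes_\Q\Delta_G$. In case (a) they are cyclic algebras $(K(\zeta_p)/K,\sigma,\zeta_k)$ of Schur index $d$, with center $K=FL(p,d)(\zeta_k)$. In the other cases they are quaternion algebras.
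\end{theorem}
\begin{proof}
We examine the groups in Lemma~\ref{reduction}(1) by means of Theorem~\ref{relative}. We begin with $G(p,d,k)$, whose non-abelian quotients are given by \eqref{quot}.

Suppose that $d>2$ or that $F$ is totally imaginary. Then $G(p,d,h)$ is $F$-exceptional if and only if it satisfies \eqref{star}. By Lemma~\ref{least}(1), $G(p,d,k)$ is $F$-critical if and only if $k=k_F(p,d)$. This gives (a) and (b)(i).

Suppose that $d=2$ and that $F$ has a real place. If $G(p,2,k)$ is $F$-embeddable, then $k$ is even. If $F$ also has a complex place, then $G(p,2,2)=Q_{4p}$ is $F$-exceptional, so the only critical value is $k=2$. If $F$ is totally real, then $G(p,2,h)$ is $F$-exceptional if and only if $h\neq2$ and \eqref{star} holds. Since $k_F^+(p)$ is a power of $2$, Lemma~\ref{least}(2) shows that the critical values divisible by $4$ are those in (d)(i). For $k=2m$ with $m>1$ odd, the condition in Lemma~\ref{least}(3) passes to the divisors of $m$. So $G(p,2,2m)$ is $F$-critical if and only if that condition holds and $m$ is prime. This is (d)(ii).

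Next let $G=T\times C_m$ with $m>1$. By Lemma~\ref{reduction}(2) we may assume that $F$ is totally real. The group is $F$-exceptional if and only if $2\in\Omega(F)$ and $o_m(2)$ is odd; the latter implies $3\nmid m$. This again passes to divisors, so $m=q$ must be prime. The proper non-abelian quotients of $T\times C_q$ are among $T$, $A_4$ and $A_4\times C_q$, none of which is $F$-exceptional. This gives (d)(iii).

Finally let $G$ be binary polyhedral. If $F$ is totally real, then $G$ is not $F$-exceptional. Otherwise, by Lemma~\ref{reduction}(2), we need the $F$-embeddable groups in $\mathcal B$. If $F$ has a real place, these are all groups in $\mathcal B$, which gives (c). If $F$ is totally imaginary, they are the groups in (b)(ii) and the groups $Q_{4p}$ already found in (b)(i).

All exceptional components of type 1 of a critical group are faithful, so their description follows from Lemma~\ref{delta}.
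\end{proof}

\begin{corollary}\label{both}
Let $F\neq\Q$ be a number field. Then $FG$ has no exceptional component of either type if and only if $G$ has no quotient listed in Theorem~\ref{main} and, in case $F$ is imaginary quadratic, no quotient listed in Proposition~\ref{min2}. \qed
\end{corollary}

\section{Exceptional components of type 1 over arbitrary fields}\label{general}

Totally real number fields are covered by Theorem~\ref{main}. In this section $F$ is any other field of characteristic zero, so every non-commutative division component of $FG$ is exceptional.

Let $\mathcal I$ be the set of triples $(p,d,q)$ with $p$ an odd prime, $q$ a prime and $q\mid d\mid p-1$. Let $\rho(d,q)$ be the product of the primes $r\mid d$ with $r\equiv1\bmod q$. For $\alpha\in\N$ put
\[
P(p,d,q;\alpha)=G\bigl(p,\,q^{v_q(d)},\,q^\alpha\rho(d,q)\bigr)=C_{\rho(d,q)}\times G\bigl(p,q^{v_q(d)},q^\alpha\bigr).
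\]
These groups allow us to separate the prime divisors of $k$ without using completions.

\begin{lemma}\label{separate}
If $k$ and $d$ have the same prime divisors, then $G(p,d,k)$ is $F$-embeddable if and only if $P(p,d,q;v_q(k))$ is $F$-embeddable for every prime $q\mid d$.
\end{lemma}
\begin{proof}
Let $G=G(p,d,k)$ and fix $q\mid d$. Write $u=v_q(d)$, $\alpha=v_q(k)$, $\rho=\rho(d,q)$ and $P=P(p,d,q;\alpha)$. The field $K=FL(p,q^u)(\zeta_k)$ contains $FZ_G$ and $FZ_P$. The degree $[K:FZ_G]$ divides $d/q^u$. The degree $[K:FZ_P]$ divides $[\Q(\zeta_k):\Q(\zeta_{q^\alpha\rho})]$, which is a product of primes $r\neq q$ and of numbers $r-1$ with $r\not\equiv1\bmod q$. So both degrees are prime to $q$.

Let $\chi$ be a faithful character of $\Gal(\Q(\zeta_p)/\Q)$. Over $K$ its order divides $q^u$. Hence the classes of $\Delta_G$ and $\Delta_P$ in $\Br(K)$ both generate the same subgroup as $(\chi,\zeta_{q^\alpha})$. By (B1), the index of $\Delta_P(F)$ is the $q$-part of the index of $\Delta_G(F)$. Now apply Lemma~\ref{delta}(2).
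\end{proof}

Consider a function $\kappa\colon\mathcal I\to\N\cup\{\infty\}$ and an element $\nu\in\{0,1,2,\dots,\infty\}$. Put
\[
\mathcal M=\{2^j: j\in\N,\ j\leq\nu\}\cup\{p:\kappa(p,2,2)=1\},
\]
and let $\mathcal C(\kappa,\nu)$ consist of the following groups:
\begin{itemize}
\item $G(p,d,k)$ with $1<d\mid p-1$ and $k=\prod_{q\mid d}q^{\kappa(p,d,q)}<\infty$;
\item $Q_{4m}$ with $m\in\mathcal M$;
\item $\SL(2,3)$ if $2\in\mathcal M$, $\OO^*$ if $4\in\mathcal M$, and $\SL(2,5)$ if $5\in\mathcal M$.
\end{itemize}

\begin{definition}
The pair $(\kappa,\nu)$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Every finite value $\kappa(p,d,q)$ equals $v_q(p^j-1)$ for some $j\in\N$, except that $\kappa(p,2,2)=1$ is allowed for all $p$.
\item If $v_q(d')\leq v_q(d)$ and $\rho(d',q)\mid\rho(d,q)$, then $\kappa(p,d',q)\leq\kappa(p,d,q)$.
\item If $m\in\mathcal M$ and $m\equiv0,1\bmod4$, then $\mathcal M$ contains every prime $\ell\equiv2,3\bmod4$ which has even local degree in $\Q(\zeta_{2m})^+$.
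\end{enumerate}
\end{definition}

Let $\kappa_F(p,d,q)$ be the least $\alpha$ such that $P(p,d,q;\alpha)$ is $F$-embeddable, or $\infty$ if there is none. Let $\nu_F$ be the supremum of the $j\in\N$ such that $Q_{2^{j+2}}$ is $F$-embeddable, or $0$ if there is none.

\begin{proposition}\label{necessary}
The pair $(\kappa_F,\nu_F)$ is admissible, and $\mathcal C(\kappa_F,\nu_F)$ is the set of $F$-critical groups.
\end{proposition}
\begin{proof}
We have $P(p,2,2;1)=Q_{4p}$ and $Q_{2^n}\leq Q_{2^{n+1}}$. So if $m\geq2$ is a prime or a power of $2$, then $m\in\mathcal M$ if and only if $Q_{4m}$ is $F$-embeddable. By Lemmas~\ref{reduction}(2) and \ref{binary}(3), the binary polyhedral $F$-critical groups are as claimed.

Fix $p$ and $d$, and let $k_0=\prod_{q\mid d}q^{\kappa_F(p,d,q)}$. If $k_0$ is finite, then $G(p,d,k_0)$ is $F$-exceptional by Lemma~\ref{separate}. If $G(p,d,k)$ is $F$-critical, then $k_0$ is finite and divides $k$ by Lemmas~\ref{reduction}(2) and \ref{separate}, so $k=k_0$. Conversely, for finite $k_0$ the group $G(p,d,k_0)$ has an $F$-critical quotient. By \eqref{quot} and what we just proved, this quotient is the group itself. By Lemma~\ref{reduction} there are no other $F$-critical groups.

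An $F$-embeddable group is $\Q$-embeddable, so (A1) follows from Proposition~\ref{standard} applied to $\Q$. Under the hypothesis of (A2), $P(p,d',q;\alpha)$ is a subgroup of $P(p,d,q;\alpha)$, and this proves (A2). For $m$ and $\ell$ as in (A3), both $\Delta_{Q_{4m}}$ and $\Q(\zeta_{2m})^+\otimes\HH_\ell$ are ramified exactly at the infinite places, so they are isomorphic. As $Q_{4m}$ is $F$-embeddable, $F\otimes\HH_\ell$ is a division algebra. By Lemma~\ref{binary}(2) and (B1), so is $\Delta_{Q_{4\ell}}(F)$. Hence $\ell\in\mathcal M$.
\end{proof}

There are no further relations.

\begin{proposition}\label{sufficient}
Every admissible pair is $(\kappa_F,\nu_F)$ for some field $F$ which is transcendental over $\Q$.
\end{proposition}
\begin{proof}
Let $(\kappa,\nu)$ be admissible. Let $\mathcal T$ consist of the groups $P(p,d,q;\alpha)$ with $1\leq\alpha<\kappa(p,d,q)$ and the groups $Q_{2^{j+2}}$ with $j>\nu$. For $H\in\mathcal T$ the degree of $\Delta_H$ is a power of a prime $q_H$. Put
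\[
j_H=\frac{\deg\Delta_H}{q_H},\qquad X_H=R_{Z_H/\Q}\SB(j_H,\Delta_H).
\]
These varieties are geometrically integral. Let $F_0$ be the direct limit of the function fields of the products $\prod_{H\in\mathcal T'}X_H$ over the finite subsets $\mathcal T'$ of $\mathcal T$. Let $F=F_0(x)$ for an indeterminate $x$. Since $X_H$ has an $F$-point, $\Delta_H(F)$ has a proper non-zero right ideal. So no group in $\mathcal T$ is $F$-embeddable.

It remains to prove that $G$ is $F$-embeddable if $G=P(p,d,q;\kappa(p,d,q))$ with $\kappa(p,d,q)<\infty$, or $G=Q_{2^{j+2}}$ with $1\leq j\leq\nu$. Let $K=Z_G$, let $q^u$ be the degree of $\Delta_G$ and let
\[
\beta=q^{u-1}[\Delta_G]\in\Br(K).
\]
It suffices to show that $\beta$ does not vanish over $FK$, for then $\Delta_G(F)$ has exponent $q^u$.

Over $K$, the variety $X_H$ becomes the product of the Weil transfers $R_{KZ_H/K}\SB(j_H,A)$, where $A$ runs through the simple factors of $K\otimes_\Q\Delta_H$. Adjoining $x$ is injective on Brauer groups. So by Theorem~\ref{kernel} and Lemma~\ref{delta}(1), the kernel of $\Br(K)\to\Br(FK)$ is generated by the classes
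\[
c_H=\cor_{KZ_H/K}(\gamma_H),\qquad\text{where }\gamma_H=j_H[\Delta_H(K)]\text{ and }H\in\mathcal T.
\]
As $q\beta=0$ and $q_Hc_H=0$, only the groups $H$ with $q_H=q$ need to be considered. In each of the three cases below we give a homomorphism $\Br(K)\to\Q/\Z$ which vanishes on these $c_H$ but not on $\beta$. By (A1) the cases are exhaustive.

\smallskip
\emph{Case 1: $G=P(p,d,q;\alpha)$ with $\alpha=\kappa(p,d,q)=v_q(p^j-1)$ for some $j$.} Let $\rho=\rho(d,q)$ and $k=q^\alpha\rho$. Since $\rho\mid p-1$, the order $o_k(p)$ divides $j$, and so $v_q(p^{o_k(p)}-1)=\alpha$. By Lemma~\ref{local} with $E=\Q(\zeta_k)$, the algebra $\Delta_G$ has local index $q^u$ at a prime $\pp$ over $p$. Thus $\inv_\pp(\beta)\neq0$. We claim that $\inv_\pp(c_H)=0$.

If $H$ is a $2$-group or $H=P(p',d',q;\alpha')$ with $p'\neq p$, then $\Delta_H$ is split at all primes over $p$, and the claim follows from (B2). So let $H=P(p,d',q;\alpha')$, and write $u'=v_q(d')$ and $\rho'=\rho(d',q)$. Then
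\[
\gamma_H=q^{u'-1}(\chi,\zeta),
\]
where $\zeta$ is a root of unity of order $q^{\alpha'}$ and $\chi$ is a faithful character of $\Gal(\Q(\zeta_p)/\Q)$. Over $KL(p,q^{u'})$ the order of $\chi$ divides both $q^u$ and $q^{u'}$. Since $\alpha'<\kappa(p,d',q)$, condition (A2) shows that at least one of the following occurs.
\begin{itemize}
\item $u'>u$. Then $q^{u'-1}\chi=0$ over $KZ_H$, so $\gamma_H=0$.
\item $\alpha'<\alpha$. Then $\zeta=\xi^q$ with $\xi\in K$, so $\gamma_H=q^{u'}(\chi,\xi)=0$.
\item Some prime $r$ divides $\rho'$ but not $\rho$. Let $K'=KL(p,q^{u'})(\zeta,\zeta_{\rho'/r})$. This field is unramified at $r$, so $KZ_H=K'(\zeta_r)$ has degree $r-1$ over it. The class $\gamma_H$ is the restriction of $\gamma'=q^{u'-1}(\chi,\zeta)\in\Br(K')$, and $q\gamma'=0$. As $q\mid r-1$, we get $\cor_{KZ_H/K'}(\gamma_H)=(r-1)\gamma'=0$.
\end{itemize}
In all three situations $c_H=0$.

\smallskip
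\emph{Case 2: $G=Q_8$.} Here $K=\Q$ and $\inv_2(\beta)\neq0$. Since $Q_8\notin\mathcal T$, Lemmas~\ref{local} and \ref{binary}(1) show that every $\Delta_H$ with $H\in\mathcal T$ is split at the primes over $2$. So $\inv_2(c_H)=0$.

\smallskip
\emph{Case 3: $G=Q_{4m}$ with $m\in\mathcal M$ and $m\equiv0,1\bmod4$.} Now $K=\Q(\zeta_{2m})^+$, and $\beta$ is ramified exactly at the infinite places. Let $\Lambda$ be the set of primes $\ell\equiv2,3\bmod4$ which are not in $\mathcal M$. By (A3) they have odd local degree in $K$. Choose a real place $\pp_\infty$ of $K$ and a prime $\pp_\ell$ of $K$ over each $\ell\in\Lambda$. Put
\[
\lambda(c)=\inv_{\pp_\infty}(c)+\sum_{\ell\in\Lambda}\inv_{\pp_\ell}(c),\qquad c\in\Br(K).
\]
Only finitely many terms are non-zero, and $\lambda(\beta)=\frac12$. The groups $H\in\mathcal T$ with $q_H=2$ are of three kinds.
\begin{itemize}
\item $H=Q_{4\ell}$ with $\ell\in\Lambda$. By Lemma~\ref{binary}(2), $\gamma_H$ is the restriction of $[K\otimes\HH_\ell]$ to an extension of odd degree. So $c_H=[K\otimes\HH_\ell]$ and $\lambda(c_H)=\frac12+\frac12=0$.
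\item $H=Q_{4m'}$, where $m'\notin\mathcal M$ is a power of $2$ or a prime, and $m'\equiv0,1\bmod4$. If $m$ and $m'$ are both powers of $2$, then $m'>m$. Otherwise $K$ and $Z_H$ are linearly disjoint, and $[Z_H:\Q]$ is even. In both situations $KZ_H$ is totally real and has even degree over $K$. As $\gamma_H$ is ramified exactly at the infinite places, (B2) gives $c_H=0$.
\item $H=G(p',2^{u'},k')$ with $k'$ even and $(2^{u'},k')\neq(2,2)$. Then $\gamma_H=2^{u'-1}(\chi,\zeta_{k'})$ for a character $\chi$ defined over $\Q$. If $k'=2$, then $u'\geq2$ and $\gamma_H=0$. Let $k'>2$. The field $K'=KL(p',2^{u'})$ is totally real and $KZ_H=K'(\zeta_{k'})$. So $\Gal(KZ_H/K')$ contains complex conjugation, which has order $2$, and the norm of $\zeta_{k'}$ to $K'$ is $1$. By (B3), $c_H=0$.
\end{itemize}
Thus $\lambda$ vanishes on all these classes, and the proof is complete.
\end{proof}

\begin{theorem}\label{allfields}
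For a set $\mathcal C$ of isomorphism types of finite groups the following are equivalent:
\begin{enumerate}
\item $\mathcal C$ is the set of $F$-critical groups for some field $F$ of characteristic zero which is not a totally real number field;
\item $\mathcal C=\mathcal C(\kappa,\nu)$ for an admissible pair $(\kappa,\nu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{necessary} and \ref{sufficient}.
\end{proof}

\section{Examples}

Let $F$ be a number field in which $p$ is unramified. Then the primes of $F$ over $p$ are totally ramified in $F(\zeta_p)$, with ramification index $p-1$. If $f$ is the greatest common divisor of their residue degrees, then \eqref{val} and \eqref{kF} give
\begin{equation}\label{unram}
k_F(p,d)=\prod_{q\mid d}q^{v_q(p^f-1)} .
\end{equation}
For $F=\Q(\zeta_7)$ and $p=5$, for instance, $f=6$ and $v_2(5^6-1)=3$. We recover the critical groups $C_5\rtimes_8C_{16}$ and $C_5\rtimes_8C_{32}$ found by computer in \cite[Section 5]{BCVG}.

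The field $F=\Q(\sqrt[3]2)$ has a real and a complex place, so all groups in $\mathcal B$ are $F$-critical. Here $f=1$ for $p=5$, and $f=3$ for $p=7$ and $p=13$. The other $F$-critical groups of order at most $200$ are therefore $C_5\rtimes_4C_{16}$ and $C_7\rtimes_9C_{27}$.

Different primes $q$ can require different primes $\PP$. Let $F$ be a quintic field in which $7$ is a product of two primes, of residue degrees $2$ and $3$. Then $C_7\rtimes_6C_{36}$ is $F$-critical. Its exceptional component has Schur index $6$, although its non-trivial local indices are only $3$ and $2$.

Theorem~\ref{allfields} produces behavior which does not occur for number fields. Take $\nu=0$ and $\kappa(7,2,2)=\kappa(7,3,3)=\kappa(7,6,3)=1$, and let all other values be $\infty$. This pair is admissible, so there is a field whose only critical groups are $Q_{28}$ and $C_7\rtimes_3C_9$. If these two groups are critical over a totally imaginary number field, then so is $C_7\rtimes_6C_{36}$, by \eqref{kF}.

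Finally, \eqref{unram} shows that the critical groups carry information on greatest common divisors of residue degrees, the invariants behind Lochter's weak Kronecker equivalence \cite{Lo}. For Galois fields this information determines the field.

\begin{corollary}
Two Galois number fields with the same critical groups are equal.
\end{corollary}
\begin{proof}
Call the fields $F$ and $F'$, and let $g\in\Gal(FF'/\Q)$ have order a power of a prime $q$. If $q$ is odd, put $d=q$ and lift $g$ to an automorphism of $FF'(\zeta_d)$ of $q$-power order. This lift fixes $\zeta_d$. If $q=2$, put $d=2r$ for an odd prime $r$ unramified in $FF'$. Then again $g$ has a lift fixing $\zeta_d$. By Chebotarev's theorem, $g$ is a Frobenius element at some unramified prime $p\equiv1\bmod d$.

Theorem~\ref{main}(a) gives $k_F(p,d)=k_{F'}(p,d)$. By \eqref{unram} and \eqref{val}, $g$ fixes $F$ if and only if $v_q(k_F(p,d))=v_q(p-1)$, and likewise for $F'$. So $\Gal(FF'/F)$ and $\Gal(FF'/F')$ have the same elements of prime power order, and hence they coincide.
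\end{proof}

\end{document}
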